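# Optimal expansions of multivariate quasi-copulas in series of copulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolinar, Kuzma and Stopar proved that every bivariate quasi-copula is a uniformly convergent series of multiples of copulas, with partial sums that are positive multiples of quasi-copulas. We extend this to every dimension $d\ge2$ and determine the optimal rate of convergence. The rate is $N^{-1/d}$ if the copulas may depend on the quasi-copula, $N^{-1/(d+1/2)}$ if one sequence of copulas must serve for all quasi-copulas, and $N^{-1/(d+1)}$ if, in addition, the coefficients must be linear. We also determine which coefficient sequences can occur, and extend to all dimensions the known bivariate characterizations of the quasi-copulas that lie in the span of the copulas or induce a signed measure.

## 1. Introduction

### Definitions

Fix $d\ge2$. Write $\mathbb I=[0,1]$, $\mathbf 1=(1,\dots,1)$, $\lambda$ for Lebesgue measure on $\mathbb I$, and $\|\cdot\|$ for the supremum norm.

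Let $\mathcal X$ be the space of continuous functions $F:\mathbb I^d\to\mathbb R$ that vanish whenever a coordinate is $0$ and satisfy $F(1,\dots,1,t,1,\dots,1)=tF(\mathbf 1)$ for every position of $t$. Let $\mathcal K$ be the convex cone of those $F\in\mathcal X$ for which
$$0\le F(x+he_i)-F(x)\le hF(\mathbf 1)\qquad(h\ge0,\ 1\le i\le d).\tag{1}$$
A *quasi-copula* is a function $Q\in\mathcal K$ with $Q(\mathbf 1)=1$.

A function $F$ *induces* a finite signed Borel measure $\mu_F$ if $F(x)=\mu_F([0,x])$ for all $x$. A *copula* is a function that induces a probability measure with all one-dimensional marginals equal to $\lambda$. An example is $\Pi(x)=x_1\cdots x_d$. The copulas form a compact convex set of quasi-copulas. Their span $\mathcal S$ carries the Minkowski norm of Darsow and Olsen [2]:
$$\|F\|_M=\inf\{s+t:\ F=sA-tB,\ s,t\ge0,\ A,B\text{ copulas}\}.$$

An *expansion* of $Q$ is a series $\sum_j\gamma_jC_j$, with real $\gamma_j$ and copulas $C_j$, whose partial sums $S_N$ converge uniformly to $Q$. It is *shape-preserving* if every $S_N$, $N\ge1$, is a positive multiple of a quasi-copula.

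### Previous results

Fernández-Sánchez, Quesada-Molina and Úbeda-Flores [4] showed that discrete quasi-copulas are linear combinations of discrete copulas. Beyond the discrete case, the best results I know are for $d=2$.

- Dolinar, Kuzma and Stopar [3, Theorem 8] proved that every bivariate quasi-copula $Q$ has a shape-preserving expansion. Both the coefficients and the copulas depend on $Q$. No rate is given, and the question of optimality is explicitly left aside.
- The same paper [3, Theorem 10] characterizes the bivariate quasi-copulas in $\mathcal S$ by a condition on dyadic strips.
- Stopar [8, Theorem 1] proved that a bivariate quasi-copula induces a signed measure if and only if it has an expansion whose measures converge in total variation. This gives an answer to [1, Problem 4] for $d=2$.

### New results

Throughout, $K_d$ denotes a constant depending only on $d$.

**Theorem 1.** Let $d\ge2$.

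**(a) Fixed coefficients.** There is an explicit sequence $(\gamma_j)$ such that every quasi-copula $Q$ has a shape-preserving expansion with these coefficients and
$$\|Q-S_N\|\le 3(d+1)\,N^{-1/d}\qquad(N\ge1).$$
If $Q$ induces a signed measure, the expansion can be chosen so that also $\mu_{S_N}\to\mu_Q$ in total variation.

**(b) Fixed copulas.** There is a sequence of copulas $(C_j)$ such that every quasi-copula $Q$ has an expansion in these copulas with
$$\|Q-S_N\|\le K_d\,N^{-1/(d+1/2)}\qquad(N\ge1).$$

**(c) Fixed copulas and linear coefficients.** There are copulas $C_j$ and linear functionals $\gamma_j$ on $\mathcal X$, each a combination of at most $2^d+2$ point evaluations, such that $F=\sum_j\gamma_j(F)C_j$ uniformly for every $F\in\mathcal X$. For every quasi-copula $Q$ this expansion is shape-preserving, and
$$\|Q-S_N\|\le K_d\,N^{-1/(d+1)}\qquad(N\ge1).$$

All three rates are optimal, even among expansions that are not shape-preserving.

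**Theorem 2.** Let $d\ge2$.

**(a)** There is a quasi-copula $Q^*$ such that every expansion of $Q^*$ satisfies, for all large $N$,
$$\frac1N\sum_{m=1}^N\|Q^*-S_m\|\ge 8^{-(d+1)}N^{-1/d}.$$
In particular, no expansion of $Q^*$ has error $o(N^{-1/d})$.

**(b)** Let $(C_j)$ be any sequence of copulas, and let $0<\varepsilon_N=o(N^{-1/(d+1/2)})$. Then some quasi-copula has no expansion $\sum_j\gamma_jC_j$ with error $O(\varepsilon_N)$.

**(c)** Let $(C_j)$ be any sequence of copulas, let each $\gamma_j$ be a bounded affine function on the set of quasi-copulas, and let $0<\varepsilon_N=o(N^{-1/(d+1)})$. Then for some quasi-copula $Q$ the error $\|Q-\sum_{j\le N}\gamma_j(Q)C_j\|$ is not $O(\varepsilon_N)$.

If no rate is required, the coefficients can be prescribed almost arbitrarily.

**Theorem 3.** Suppose that $\sum_j\gamma_j=1$, that $\sum_j|\gamma_j|=\infty$, and that all partial sums of $\sum_j\gamma_j$ are positive. Then every quasi-copula has a shape-preserving expansion with coefficients $(\gamma_j)$. For a quasi-copula outside $\mathcal S$, these three conditions are also necessary.

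For example, every quasi-copula has the form $\frac1{\ln2}\left(C_1-\frac12C_2+\frac13C_3-\cdots\right)$.

From now on $n$ ranges over the powers of $2$. The grid $\Gamma_n=\{0,\frac1n,\dots,1\}^d$ divides $\mathbb I^d$ into *cells*. A *slab* is a set $\{x:\frac{k-1}n\le x_i\le\frac kn\}$. We write $V_F(R)$ for the $F$-volume of a cell $R$, that is, the alternating sum of $F$ over its vertices.

**Corollary 4.** Let $Q$ be a $d$-variate quasi-copula.

1. $Q\in\mathcal S$ if and only if $\sup_n\max_{\text{slabs }L}\,n\sum_{R\subset L}|V_Q(R)|$ is finite. This number then equals $\|Q\|_M$.
2. $Q$ induces a signed measure if and only if it has an expansion whose measures converge in total variation.

Moreover, the uniform closure of $\mathcal S$ is exactly $\mathcal X$.

Already for $d=2$, each of Theorems 1(a), 1(c) and 3 strengthens [3, Theorem 8], and Theorem 1(a) also strengthens [8, Theorem 1]. I do not know whether the expansion in Theorem 1(b) can be made shape-preserving.

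Three ideas are borrowed. Mass domination, together with the splitting of a difference of copulas into many small pairs, comes from [3]. Smoothing a measure on heavy dyadic strips comes from [8]. Theorem 1(b) uses Kashin representations [5, 7].

## 2. Tools

We write $\nu_i$ for the $i$-th marginal of a measure $\nu$ on $\mathbb I^d$.

**Lemma 5.**

1. Let $\nu\ge0$ satisfy $\nu_i\le a\lambda$ for all $i$. Then there is $\rho\ge0$ such that all marginals of $\nu+\rho$ equal $a\lambda$.
2. Let $F\in\mathcal X$ induce $\mu$, with $|\mu|_i\le w\lambda$ for all $i$, and put $c=F(\mathbf 1)$. Then $F=\frac{w+c}2A-\frac{w-c}2B$ for some copulas $A,B$. The least such $w$ is $\|F\|_M$.

*Proof.* (1) The positive measures $a\lambda-\nu_i$ all have the same mass $m$. Take $\rho=0$ if $m=0$, and $\rho=m^{1-d}\bigotimes_i(a\lambda-\nu_i)$ otherwise.

(2) Since $\mu_i=c\lambda$, we have $(\mu^+)_i=\frac12(|\mu|_i+c\lambda)\le\frac{w+c}2\lambda$. Apply (1) to $\mu^+$. The positive measures $\mu^\pm+\rho$ have marginals $\frac{w\pm c}2\lambda$, and their difference is $\mu$. This gives the decomposition, and hence $\|F\|_M\le w$. Conversely, $F=sA-tB$ with $s,t\ge0$ implies $|\mu|_i\le(s+t)\lambda$. ∎

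For each $i$, let $\mathcal J_i$ be a family of disjoint intervals $[a,b)\subset\mathbb I$. Let $\xi_1,\dots,\xi_d$ be independent and uniform on $(0,1)$. For $t\in[a,b)\in\mathcal J_i$, put $Y_i(t)=b$ if $\xi_i<\frac{t-a}{b-a}$, and $Y_i(t)=a$ otherwise. For all other $t$, put $Y_i(t)=t$. Define
$$P_{\mathcal J}F(x)=\mathbb E\,F\bigl(Y_1(x_1),\dots,Y_d(x_d)\bigr).$$

**Lemma 6.** If $Q$ is a quasi-copula, so is $P_{\mathcal J}Q$, and
$$\|Q-P_{\mathcal J}Q\|\le\tfrac12\sum_i\sup_{J\in\mathcal J_i}\lambda(J).$$

*Proof.* Each $Y_i$ is nondecreasing, fixes $0$ and $1$, and satisfies $\mathbb EY_i(t)=t$. Taking expectations therefore gives the boundary conditions and (1). The estimate follows from (1) and the bound $\mathbb E|Y_i(t)-t|\le(b-a)/2$ for $t\in[a,b)\in\mathcal J_i$. ∎

When every $\mathcal J_i$ consists of all the intervals $[\frac{k-1}n,\frac kn)$, we obtain multilinear interpolation:
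$$P_nF=\sum_{v\in\Gamma_n}F(v)\varphi_v,\qquad \varphi_v(x)=\prod_i(1-n|x_i-v_i|)^+,\qquad\sum_v\varphi_v=1 .$$
For $F\in\mathcal X$ we have $P_nF\in\mathcal X$ and $P_1F=F(\mathbf 1)\Pi$. The function $P_nF$ induces the measure with density $n^dV_F(R)$ on each cell $R$. So $P_n$ maps copulas to copulas, and Lemma 5 gives
$$\|P_nF\|_M=\max_{\text{slabs }L}\ n\sum_{R\subset L}|V_F(R)|.\tag{2}$$
For a quasi-copula $Q$, the volume $V_Q(R)$ is a signed sum of $2^{d-1}$ increments along edges, so $|V_Q(R)|\le2^{d-1}/n$. Hence the quasi-copulas $Q_n=P_nQ$ satisfy
$$Q_1=\Pi,\qquad\|Q-Q_n\|\le\frac d{2n},\qquad\|Q_n\|_M\le(2n)^{d-1}.\tag{3}$$

**Lemma 7.** If a quasi-copula $Q$ induces a signed measure $\mu$, there are quasi-copulas $Q_n\in\mathcal S$ satisfying (3) and $\|\mu_{Q_n}-\mu\|_{TV}\to0$.

*Proof.* For fixed $x$ and $i$, the signed measure $E\mapsto\mu\{y\in[0,x]:y_i\in E\}$ has a Lipschitz distribution function that vanishes at $0$. It is therefore absolutely continuous. So if $\lambda(E)=0$, the restriction of $\mu$ to $\{y_i\in E\}$ vanishes on every box $[0,x]$, and hence is zero. Thus $|\mu|_i$ has a density $w_i\in L^1(\lambda)$.

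Let $n\ge\|\mu\|_{TV}$. Let $\mathcal J_i$ consist of the maximal dyadic intervals in $[0,1)$ on which the average of $w_i$ exceeds $n$, and let $U_i$ be their union. By maximality, each of these averages is at most $2n$. By Lebesgue differentiation, $w_i\le n$ almost everywhere outside $U_i$. Also
$$\lambda(U_i)\le\frac1n\int_{U_i}w_i\le\frac{\|\mu\|_{TV}}n,$$
so $\eta_n:=\sum_i\int_{U_i}w_i\to0$.

Let $k_i(y,\cdot)$ be the uniform distribution on $J$ if $y\in J\in\mathcal J_i$, and the point mass at $y$ if $y\notin U_i$. Let $\mu'$ be the image of $\mu$ under the product kernel $k=\bigotimes_ik_i$. For each $t$, we have $k_i(y,[0,t])=\mathbb P(y\le Y_i(t))$ for all but at most two values of $y$. Since $|\mu|_i$ has no atoms, Fubini's theorem shows that $P_{\mathcal J}Q$ induces $\mu'$.

The measure $|\mu'|$ is dominated by the image of $|\mu|$ under $k$, whose marginals have densities at most $2n$. The kernel fixes every point outside $\bigcup_i\{y_i\in U_i\}$. With Lemmas 5 and 6, this gives
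$$\|P_{\mathcal J}Q\|_M\le2n,\qquad\|\mu'-\mu\|_{TV}\le2\eta_n,\qquad\|Q-P_{\mathcal J}Q\|\le\frac{\eta_n}{2n}.$$
Take $Q_n=P_{\mathcal J}Q$ for all sufficiently large $n$, and $Q_n=P_nQ$ for the remaining $n$. ∎

## 3. Prescribed coefficients

**Proof of Theorem 1(a).** Take $Q_n$ from Lemma 7 if $Q$ induces a signed measure, and $Q_n=P_nQ$ otherwise. For $n\ge2$, the difference $Q_n-Q_{n/2}$ vanishes at $\mathbf 1$ and has Minkowski norm at most $2(2n)^{d-1}$. By Lemma 5,
$$Q_n-Q_{n/2}=(2n)^{d-1}(A_n-B_n)$$
for some copulas $A_n,B_n$.

Start the series with $\Pi$. At stage $n=2,4,8,\dots$, append $2^{d-1}n^d$ copies of the pair of terms
$$\tfrac1nA_n,\qquad-\tfrac1nB_n .$$
The coefficients do not depend on $Q$.

A partial sum $S_N$ ending in stage $n$ is a convex combination of $Q_{n/2}$ and $Q_n$, possibly plus $\frac1nA_n$. So it is a positive multiple of a quasi-copula, and $\|Q-S_N\|\le(d+1)/n$ by (3). Moreover,
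$$N\le1+2^d(2^d+4^d+\dots+n^d)\le2^{d+1}n^d,$$
so $1/n\le3N^{-1/d}$. This proves the error bound, the case $N=1$ being trivial. If $Q$ induces a signed measure, the same description of $S_N$ gives
$$\|\mu_{S_N}-\mu_Q\|_{TV}\le\max_{m\in\{n/2,\,n\}}\|\mu_{Q_m}-\mu_Q\|_{TV}+\frac1n\longrightarrow0.\qquad∎$$

**Proof of Theorem 3.** For necessity, evaluation at $\mathbf 1$ shows that the partial sums $s_N=\sum_{j\le N}\gamma_j$ must be positive and tend to $1$. If $\sum_j|\gamma_j|<\infty$, then collecting the terms of each sign gives $Q\in\mathcal S$, because the set of copulas is closed and convex.

For sufficiency, we first construct an auxiliary expansion $Q=\sum_mu_mD_m$, with all $u_m\ne0$, whose partial sums $T_m$ lie in $\mathcal K$ and satisfy $T_m(\mathbf 1)<1$. Put $F_k=(1-2^{-k})P_{2^k}Q$ for $k\ge0$, so that $F_0=0$ and $F_k\to Q$. By Lemma 5, $F_{k+1}-F_k=aA-bB$ with $a>b\ge0$. Write this difference as $r$ copies of the pair $\frac arA,\ -\frac brB$, where $a/r<2^{-k-1}$. Concatenate these lists over $k$ and delete zero terms. Each partial sum is a convex combination of some $F_k$ and $F_{k+1}$, possibly plus $\frac arA$, so the required properties hold. Put $T_0=0$.

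The positive and negative parts of $\sum_j\gamma_j$ both diverge, and $s_N\to1$. We can therefore choose finite sets of indices $E_1,E_2,\dots$ with $\max E_m<\min E_{m+1}$ such that:

- every $\gamma_j$ with $j\in E_m$ has the sign of $u_m$, and $\theta_m:=u_m/\sum_{j\in E_m}\gamma_j$ lies in $(0,1]$;
- $s_N\ge\max\{T_{m-1}(\mathbf 1),T_m(\mathbf 1)\}$ for all $N\ge\min E_m$.

Put $C_j=\Pi+\theta_m(D_m-\Pi)$ for $j\in E_m$, and $C_j=\Pi$ for all other $j$. These are copulas.

For $N<\min E_1$ we have $S_N=s_N\Pi$. For $\min E_m\le N<\min E_{m+1}$ we have
$$S_N=s_N\Pi+\sum_{j\le N}\gamma_j(C_j-\Pi)=T+\bigl(s_N-T(\mathbf 1)\bigr)\Pi,$$
where $T$ is a convex combination of $T_{m-1}$ and $T_m$. Hence $S_N\in\mathcal K$, $S_N(\mathbf 1)=s_N>0$, and $S_N\to Q$. ∎

## 4. A universal sequence of copulas

Call $v\in\Gamma_n$ *free* if no coordinate of $v$ is $0$ and at least two coordinates are less than $1$. Let $\mathcal N_n$ be the set of free nodes, and put $\psi_v=\varphi_v/n$. At a node that is not free, the value of $F\in\mathcal X$ is determined by $F(\mathbf 1)$. Therefore, for $n\ge2$,
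$$P_nF-P_{n/2}F=\sum_{v\in\mathcal N_n}a_v(F)\,\psi_v,\qquad a_v(F)=n\,(F-P_{n/2}F)(v).\tag{4}$$
By (3), $|a_v(Q)|\le d$ for every quasi-copula $Q$.

Call $T\subset\mathcal N_n$ a *transversal* if any two of its points differ in every coordinate. A transversal has at most $n$ points. Sorting the free nodes by the residues $n(v_i-v_1)\bmod n$, $2\le i\le d$, partitions $\mathcal N_n$ into at most $n^{d-1}$ transversals. Put $\kappa=2^{d-1}$.

**Lemma 8.** If $T$ is a transversal and $|h_v|\le1$ for $v\in T$, then $\sum_{v\in T}h_v\psi_v=\kappa(A-B)$ for some copulas $A,B$.

*Proof.* For free $v$, the function $\psi_v$ lies in $\mathcal X$ and vanishes at $\mathbf 1$. Its measure has a density of modulus $n^{d-1}$ on $\{x\in\mathbb I^d:\max_i|x_i-v_i|<1/n\}$, and zero elsewhere. So $|\mu_{\psi_v}|_i$ has density at most $\kappa$ on $\{t:|t-v_i|<1/n\}$, and zero elsewhere. Each $t$ lies in at most two of these intervals as $v$ ranges over $T$. Apply Lemma 5 with $w=2\kappa$ and $c=0$. ∎

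The next lemma is a known form of Kashin's theorem; compare [5, 7]. We include the standard probabilistic proof.

**Lemma 9.** There are $h_1,\dots,h_{100n}\in\{\pm1\}^n$ such that every $a\in[-1,1]^n$ can be written as $\sum_jc_jh_j$ with all $|c_j|\le n^{-1/2}$.

*Proof.* Choose the $h_j$ independently and uniformly. For $|y|_2=1$, the variable $X=\langle h_j,y\rangle$ satisfies $\mathbb EX^2=1$ and $\mathbb EX^4\le3$. By Hölder's inequality, $\mathbb E|X|\ge3^{-1/2}>\frac12$.

Let $\sigma_j$ be further independent random signs. Symmetrization and the contraction principle [6, Lemma 6.3 and Theorem 4.12] give the first two inequalities below, where the suprema are over $|y|_2=1$:
$$\begin{aligned}
\mathbb E\sup_y\Bigl|\sum_j\bigl(|\langle h_j,y\rangle|-\mathbb E|\langle h_j,y\rangle|\bigr)\Bigr|
&\le2\,\mathbb E\sup_y\Bigl|\sum_j\sigma_j|\langle h_j,y\rangle|\Bigr|\\
&\le4\,\mathbb E\Bigl|\sum_j\sigma_jh_j\Bigr|_2\le40n .
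\end{aligned}$$
So for some choice of the $h_j$ we have $\sum_j|\langle h_j,y\rangle|\ge10n|y|_2\ge\sqrt n\,|y|_1$ for all $y$. The support function of the compact convex set $\{\sum_jc_jh_j:|c_j|\le n^{-1/2}\}$ thus dominates that of $[-1,1]^n$, so this set contains $[-1,1]^n$. ∎

**Proof of Theorem 1(b).** Fix $n\ge2$ and a transversal $T$ of the above partition. Label its points by distinct elements of $\{1,\dots,n\}$. By Lemma 8,
$$H_{T,j}:=\sum_{v\in T}h_j(v)\psi_v=\kappa(A_{T,j}-B_{T,j})\qquad(1\le j\le100n)$$
for some copulas $A_{T,j},B_{T,j}$. Note that $\|H_{T,j}\|\le1/n$. For a quasi-copula $Q$, Lemma 9 gives
$$\sum_{v\in T}a_v(Q)\psi_v=\sum_jc_{T,j}H_{T,j},\qquad|c_{T,j}|\le dn^{-1/2}.$$

Start the series with $\Pi$. At stage $n=2,4,\dots$, put $r=\lceil\sqrt n\,\rceil$. For each $T$ in turn, append $r$ copies of the whole list
$$\frac{\kappa c_{T,j}}rA_{T,j},\quad-\frac{\kappa c_{T,j}}rB_{T,j}\qquad(j=1,\dots,100n).$$
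The sequence of copulas does not depend on $Q$. By (4), the terms of stage $n$ sum to $P_nQ-P_{n/2}Q$.

A partial sum ending in stage $n$ has the form
$$P_{n/2}Q+\sum_{v\in\mathcal N_n}\theta_va_v(Q)\psi_v+\sum_{j<l}\frac{c_{T,j}}rH_{T,j},\qquad0\le\theta_v\le1,$$
possibly plus $\frac{\kappa c_{T,l}}rA_{T,l}$. Since $|c_{T,j}|/r\le d/n$,
$$\|Q-S_N\|\le\frac dn+\frac dn+\frac{100d}n+\frac{\kappa d}n .$$
Stage $n$ has at most $n^{d-1}\cdot r\cdot200n\le400\,n^{d+1/2}$ terms. Hence $N\le K_d\,n^{d+1/2}$, and the bound follows. ∎

## 5. A linear shape-preserving expansion

We now pass from $P_{n/2}Q$ to $P_nQ$ by changing one node at a time. This can violate (1) on an edge that joins an updated node to a node not yet updated. If the nodes are taken in lexicographic order, all such edges lie in at most $2d$ slabs, and a small multiple of a single copula repairs them all.

An *edge* is a pair $x,\ y=x+e_i/n$ in $\Gamma_n$. Let $\prec$ be the lexicographic order. Call the edge *critical for* $v\in\Gamma_n$ if

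- $x\preceq v\prec y$;
- $x_j>0$ for all $j\ne i$, and $x_j<1$ for some $j\ne i$.

**Lemma 10.** For each $v\in\Gamma_n$ there is a copula $Z_v$, multilinear on cells, such that on every edge critical for $v$,
$$\frac1{4dn}\le Z_v(y)-Z_v(x)\le\frac1n-\frac1{4dn}.$$

*Proof.* For each $i$ and each of the at most two closed grid intervals $J$ containing $v_i$, take two cells with $i$-th side $J$. The first has all other sides equal to $[0,\frac1n]$, and the second has all other sides equal to $[1-\frac1n,1]$. This gives a list of at most $4d$ cells.

Spread mass $\frac1{4dn}$ uniformly on each cell of the list, and let $\nu$ be the sum of these measures. Then $\nu_i\le\lambda$ for all $i$. By Lemma 5 there is a copula $Z$ with $\mu_Z\ge\nu$. Put $Z_v=P_nZ$.

Consider a critical edge in direction $i$. The relation $x\preceq v\prec y$ forces $v_j=x_j$ for $j<i$, and hence $v_i\in J:=[x_i,y_i]$. The increment $Z_v(y)-Z_v(x)$ is the $\mu_Z$-mass of
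$$\{z:\ z_i\in J,\ z_j\le x_j\text{ for all }j\ne i\}.$$
This set lies in the slab $\{z_i\in J\}$, which has mass $1/n$. It contains the first cell chosen for $(i,J)$ and misses the interior of the second. Both bounds follow. ∎

**Proof of Theorem 1(c).** Let $Q$ be a quasi-copula, fix $n\ge2$, and list the free nodes as $v^1\prec\dots\prec v^p$. Define
$$G_s=\Bigl(1-\frac sn\Bigr)P_{n/2}Q+\frac snP_nQ\qquad(0\le s\le n),$$
$$G_{s,q}=G_s+\frac1n\sum_{l\le q}a_{v^l}(Q)\,\psi_{v^l}\qquad(0\le s<n,\ 0\le q\le p).$$
Each $G_s$ is a quasi-copula. By (4), $G_{s,p}=G_{s+1}$ and $\|G_{s+1}-G_s\|\le d/n^2$. Put $\tau=4d^2/n$.

*Claim: $G_{s,q}+\tau Z_{v^q}\in\mathcal K$ for $1\le q\le p$.*

This function lies in $\mathcal X$, equals $1+\tau$ at $\mathbf 1$, and is multilinear on cells. Inside a cell, each partial derivative is a convex combination of slopes along edges. It therefore suffices to show that every edge increment lies in $[0,(1+\tau)/n]$.

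The function $G_{s,q}$ agrees with $G_{s+1}$ at nodes $x\preceq v^q$ and with $G_s$ at nodes $x\succ v^q$. At nodes that are not free it agrees with both. If an edge is not critical for $v^q$, then either its endpoints lie on the same side of this division, or neither endpoint is free. In both cases the increment of $G_{s,q}$ is that of a quasi-copula, and the required bounds hold.

On a critical edge, the increment of $G_{s,q}$ lies in $[-\frac d{n^2},\frac1n+\frac d{n^2}]$. By Lemma 10, the increment of $\tau Z_{v^q}$ lies in $[\frac d{n^2},\frac\tau n-\frac d{n^2}]$. Adding these proves the claim.

*The series.* Put $W_0=W_p=0$, and $W_q=\tau Z_{v^q}$ for $0<q<p$. All the functions $G_{s,q}+W_q$ then lie in $\mathcal K$ and have value at least $1$ at $\mathbf 1$. By Lemma 8, fix copulas $A_v,B_v$ with $\psi_v=\kappa(A_v-B_v)$.

Write $v=v^q$ and $a=a_v(Q)$. We pass from $G_{s,q-1}+W_{q-1}$ to $G_{s,q}+W_q$ by appending the terms
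$$W_q,\quad\frac{\kappa(d+a)}nA_v,\quad\frac{\kappa(d-a)}nB_v,\quad-\frac{\kappa d}nA_v,\quad-\frac{\kappa d}nB_v,\quad-W_{q-1},\tag{5}$$
omitting $W_0$ and $W_p$. The series starts with $\Pi$. Stage $n=2,4,\dots$ consists of the lists (5) for $s=0,\dots,n-1$ and, for each $s$, $q=1,\dots,p$. The sequence of copulas does not depend on $Q$.

*Shape.* Since $|a|\le d$, the first three terms of (5) are nonnegative multiples of copulas, and the last three are nonpositive multiples. So each partial sum equals $G_{s,q-1}+W_{q-1}$ or $G_{s,q}+W_q$, plus a nonnegative combination of copulas. It is therefore a positive multiple of a quasi-copula.

*Rate.* We have $\|G_{s,q}-P_{n/2}Q\|\le\max_v|a_v(Q)|/n\le d/n$, and each term of (5) has norm at most $K_d/n$. So the error throughout stage $n$ is at most $K_d/n$. Stage $n$ has at most $6n^{d+1}$ terms, so $N\le K_d\,n^{d+1}$. This gives the stated rate.

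*Linearity.* For general $F\in\mathcal X$, start with $F(\mathbf 1)\Pi$. In (5), replace $a$, $d$ and $\tau$ by $a_v(F)$, $dF(\mathbf 1)$ and $\tau F(\mathbf 1)$. This changes nothing when $F$ is a quasi-copula. Each coefficient is now a linear combination of $F(\mathbf 1)$, $F(v)$, and at most $2^d$ values of $F$ on $\Gamma_{n/2}$. The same estimate bounds the error in stage $n$ by
$$K_d\bigl(\|F-P_{n/2}F\|+|F(\mathbf 1)|/n\bigr),$$
which tends to $0$ by uniform continuity. ∎

**Proof of Corollary 4.** (1) By (2), the supremum in question is $w=\sup_n\|P_nQ\|_M$. If $Q\in\mathcal S$, then $w\le\|Q\|_M$, because $P_n$ maps copulas to copulas. If $w<\infty$, Lemma 5 gives $P_nQ=\frac{w+1}2A_n-\frac{w-1}2B_n$. By compactness, $A_n$ and $B_n$ converge to copulas along a subsequence. Hence $Q\in\mathcal S$ and $\|Q\|_M\le w$.

(2) One direction is Theorem 1(a). Conversely, if $\mu_{S_N}\to\mu$ in total variation, then $\mu([0,x])=\lim_N S_N(x)=Q(x)$.

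Finally, $\mathcal X$ is closed and contains $\mathcal S$, and $\mathcal S$ is dense in it by Theorem 1(c). ∎

## 6. Optimality

Let $\Omega=[\frac14,\frac34]^d$. Let $\mathcal L$ be the Banach space of Lipschitz functions on $\mathbb I^d$ that vanish outside $\Omega$, normed by the Lipschitz constant $\operatorname{Lip}f$ for the $\ell^1$ metric. Put $\beta=4^{1-d}$. On an axis-parallel line that meets $\Omega$, the slope of $\Pi$ lies in $[\beta,1-\beta]$. Hence
$$\Pi+f\text{ is a quasi-copula whenever }f\in\mathcal L\text{ and }\operatorname{Lip}f\le\beta.\tag{6}$$

For $n\ge8$, tile $\Omega$ by $(n/4)^d$ cubes of side $2/n$, and let $\Omega_n\subset\Gamma_n$ be the set of their centres. For $v\in\Omega_n$, the function $\psi_v$ is supported on the corresponding cube, and $\operatorname{Lip}\psi_v\le1$. Put $R_v=\prod_i[v_i-\frac1n,v_i]$. The only vertex of $R_v$ in $\Omega_n$ is $v$. So for $v,w\in\Omega_n$, every function $F$ and every copula $C$,
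$$V_{\psi_w}(R_v)=\frac{\delta_{vw}}n,\qquad|V_F(R_v)|\le2^d\|F\|,\qquad0\le V_C(R_v)\le\frac1n,\qquad\sum_vV_C(R_v)\le1.\tag{7}$$

**Proof of Theorem 2(a).** Let $\Omega_n'=\{v\in\Omega_n:v_1=\frac14+\frac3n\}$, a set of $p=(n/4)^{d-1}$ points. The function $f_n=\sum_{v\in\Omega'_n}\psi_v$ is supported in the layer $\frac14+\frac2n\le x_1\le\frac14+\frac4n$. For $n=8,16,\dots$ these layers have disjoint interiors. So $f=\sum_nf_n$ lies in $\mathcal L$ and has $\operatorname{Lip}f\le1$. By (6), $Q^*=\Pi+\beta f$ is a quasi-copula.

Consider any expansion of $Q^*$. Put $r_m=\|Q^*-S_m\|$, with $r_0=1$, and $D_N=\sum_{m=1}^Nr_m$. Copulas have supremum norm $1$, so $|\gamma_j|\le r_{j-1}+r_j$. Hence $\sum_{j\le N}|\gamma_j|\le1+2D_N$.

Given $N$, choose $m\in\{1,\dots,N\}$ with $r_m\le D_N/N$, and choose $n$ with $8N^{1/d}\le n<16N^{1/d}$. Put $\Lambda(F)=\sum_{v\in\Omega'_n}V_F(R_v)$. By (7), $\Lambda(Q^*)\ge\beta p/n$. All the cells involved lie in one slab, so $0\le\Lambda(C)\le1/n$ for every copula $C$. Applying $\Lambda$ to $Q^*=(Q^*-S_m)+S_m$ gives
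$$\frac{\beta p}n\le2^dp\,\frac{D_N}N+\frac{1+2D_N}n .$$
Multiply by $n/p$ and use $p\ge2N^{1-1/d}$:
$$\beta\le N^{1/d-1}\Bigl((2^{d+4}+1)D_N+\tfrac12\Bigr).$$
Since $\beta/(2^{d+4}+1)>8^{-(d+1)}$, the assertion follows. ∎

**Proof of Theorem 2(b) and (c).** Put $\theta=\frac12$ in case (b) and $\theta=1$ in case (c), so that $\varepsilon_N=o(N^{-1/(d+\theta)})$. Put $\varepsilon_0=1$. Suppose, for a contradiction, that every quasi-copula has an expansion of the stated kind with error $O(\varepsilon_N)$.

*Step 1: a uniform constant.* We claim that there is $K$ such that every $f\in\mathcal L$ with $\operatorname{Lip}f\le1$ has coefficients $c_j(f)$ satisfying
$$\Bigl\|f-\sum_{j\le N}c_j(f)C_j\Bigr\|\le K\varepsilon_N\qquad(N\ge0),\tag{8}$$
and that in case (c) the $c_j$ can be taken linear. Note that (8) implies
$$|c_j(f)|\le g_j:=K(\varepsilon_{j-1}+\varepsilon_j).\tag{9}$$

Let $f\in\mathcal L$. By (6), $\Pi+sf$ is a quasi-copula for small $s>0$. Subtract the expansion of $\Pi$ from that of $\Pi+sf$ and divide by $s$. This gives (8) with a constant depending on $f$.

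In case (c), the resulting coefficients $c_j(f)=(\gamma_j(\Pi+sf)-\gamma_j(\Pi))/s$ do not depend on $s$ and are bounded linear functionals on $\mathcal L$. The uniform boundedness principle gives the claim.

In case (b), let $\mathcal L_K$ be the set of $f\in\mathcal L$ that satisfy (8) for some choice of coefficients. It is convex and symmetric. It is closed, by (9) and a diagonal argument. The sets $\mathcal L_K$, $K\in\mathbb N$, cover $\mathcal L$. By Baire's theorem one of them has an interior point, and hence contains a ball about $0$. Scaling gives the claim.

*Step 2: random signs.* Let $n$ be large, and put $N=\lceil n^{d+\theta}\rceil$ and $p=(n/4)^d$. For independent uniform signs $(\sigma_v)_{v\in\Omega_n}$, define
$$f_\sigma=\sum_v\sigma_v\psi_v,\qquad\Lambda_\sigma(F)=\sum_v\sigma_vV_F(R_v).$$
Then $\operatorname{Lip}f_\sigma\le1$. By (7), $\Lambda_\sigma(f_\sigma)=p/n$ and $|\Lambda_\sigma(F)|\le2^dp\|F\|$. Since $\varepsilon_N=o(1/n)$, estimate (8) gives, for large $n$ and every $\sigma$,
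$$\frac p{2n}\le\sum_{j\le N}c_j(f_\sigma)\Lambda_\sigma(C_j).\tag{10}$$

In case (b), the Cauchy–Schwarz inequality with (7) and (9) gives
$$\mathbb E\bigl[c_j(f_\sigma)\Lambda_\sigma(C_j)\bigr]\le g_j\Bigl(\sum_vV_{C_j}(R_v)^2\Bigr)^{1/2}\le g_j\,n^{-1/2}.$$
In case (c), linearity gives the stronger bound
$$\mathbb E\bigl[c_j(f_\sigma)\Lambda_\sigma(C_j)\bigr]=\sum_vc_j(\psi_v)V_{C_j}(R_v)\le\frac1n\sum_v|c_j(\psi_v)|=\frac1n\max_\sigma c_j(f_\sigma)\le g_j\,n^{-1}.$$
Taking expectations in (10), we obtain in both cases
$$\sum_{j\le N}g_j\ge\frac{p\,n^{\theta}}{2n}=\frac{n^{d+\theta-1}}{2\cdot4^d}.$$
But $g_j=o(j^{-1/(d+\theta)})$, so
$$\sum_{j\le N}g_j=o\bigl(N^{1-1/(d+\theta)}\bigr)=o\bigl(n^{d+\theta-1}\bigr).$$
This is a contradiction. ∎
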